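\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{ThmA}{Theorem A}
\newtheorem*{ThmB}{Theorem B}
\newtheorem*{ThmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\newenvironment{enumeratei}{\begin{enumerate}[\upshape (a)]}{\end{enumerate}}

\newcommand{\irr}[1]{{\rm Irr}(#1)}
\newcommand{\aut}[1]{{\rm Aut}(#1)}
\newcommand{\out}[1]{{\rm Out}(#1)}
\newcommand{\sym}[1]{{\rm Sym}(#1)}
\newcommand{\alt}[1]{{\rm Alt}(#1)}
\newcommand{\fit}[1]{{\bf F}(#1)}
\newcommand{\cod}{{\rm cod}}

\begin{document}

\title[Character degrees and the index of the Fitting subgroup]{Products of character degrees\\ and the index of the Fitting subgroup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a finite group $G$, let $\kappa(G)$ be the least number of irreducible characters whose degrees have a product divisible by $|G:\fit G|$. Moret\'o and Wolf bounded $\kappa$ on solvable groups, and Moret\'o conjectured that $\kappa(G)\leq 4$ for every finite group. We disprove this conjecture and show that no constant can replace $4$: in fact, $\kappa(\alt n)=n^{1/4+o(1)}$. We also prove that large alternating composition factors are the only obstruction, since $\kappa(G)=O(m^{1/4})$ whenever $G$ has no such factor of degree larger than $m$.
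\end{abstract}

\maketitle

\section*{Introduction}

Let $G$ be a finite group and let $\chi\in\irr G$. The order of $G/\ker\chi$ is the product of two integers, the degree $\chi(1)$ and the \emph{codegree} $\cod(\chi)$ of \cite{QWW}. A recurring question is how far one character can make either factor divisible by high powers of many primes at once.

For the codegree, the model problem is Qian's conjecture that each element order of $G$ divides some codegree. It was proved for solvable groups in \cite{Q}, and by Z. Akhlaghi, E. Pacifici and L. Sanus in \cite{APS} for groups with trivial Fitting subgroup. A key point in \cite{APS} is that two codegrees of a simple group almost always account for its exponent, and often for its whole order.

For the degree, the corresponding problem concerns the index of the Fitting subgroup $\fit G$. Let $\kappa(G)$ be the least positive integer $k$ such that
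\[
|G:\fit G|\quad\text{divides}\quad\chi_1(1)\cdots\chi_k(1)
\]
for some $\chi_1,\ldots,\chi_k\in\irr G$, repetitions being allowed; such a $k$ exists by the It\^o--Michler theorem. A. Moret\'o and T.R. Wolf proved that $\kappa(G)\leq 19$ if $G$ is solvable (\cite[Theorem~A]{MW}). Later, Moret\'o conjectured that $\kappa(G)\leq 4$ for every finite group, and that $\kappa(G)\leq 2$ in the solvable case (\cite[Conjecture~C]{Mo}). He reports that $\alt 7$, $\alt{13}$ and ${\rm M}_{22}$ are the only simple groups in the Atlas needing more than three characters.

The interest of $\kappa$ is that it controls several classical problems simultaneously. A bound on it gives a linear bound in Huppert's $\rho$-$\sigma$ problem, and it bounds each $p$-part of $|G:\fit G|$ by a power of the $p$-part of a degree. It also gives $|G:\fit G|\leq b(G)^{\kappa(G)}$, where $b(G)$ is the largest degree. This last inequality holds with exponent $4$ for all groups by \cite{CHMN}, and B. Zhang has recently given a proof of Gluck's conjecture, which is the exponent $2$ for solvable groups (\cite{Z}). As far as we know, it was open whether $\kappa$ is bounded at all.

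We show that it is not, and we find its rate of growth.

\begin{ThmA}
There are constants $c,C>0$ such that, for every $n\geq 5$,
\[
c\,\frac{n^{1/4}}{(\log n)^{3/2}}\;\leq\;\kappa(\alt n)\;\leq\; C\,\frac{n^{1/4}}{(\log n)^{1/2}}.
\]
Moreover, $\kappa(\alt n)>4$ for every $n\geq 10^{13}$.
\end{ThmA}

Our second result extends the theorem of Moret\'o and Wolf to all finite groups. By Theorem~A, the exponent $1/4$ in it is best possible.

\begin{ThmB}
There is a constant $C$ with the following property. If $m\geq 5$ is an integer and the finite group $G$ has no composition factor $\alt n$ with $n>m$, then $\kappa(G)\leq C\,m^{1/4}/(\log m)^{1/2}$.
\end{ThmB}

Thus, on a class of finite groups closed under normal subgroups and quotients, \emph{$\kappa$ is bounded if and only if the class contains only finitely many alternating groups.}

The conjecture fails because different primes compete with each other in the degrees of $\sym n$. We write $v_p$ for the $p$-adic valuation.

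\begin{ThmC}
Let $\pi$ be a finite set of primes and let $\varepsilon>0$. If $n$ is large enough, then every $\chi\in\irr{\sym n}$ satisfies
\[
\sum_{p\in\pi}\frac{v_p(\chi(1))}{v_p(n!)}\leq 1+\varepsilon.
\]
\end{ThmC}

Each summand on its own can be equal to $1$ when $p\geq 5$, by \cite{GO}. The closest earlier result is due to J.B. Olsson and D. Stanton (\cite{OS}): a character of $\sym n$ has defect zero for two primes $p\neq q$ only if $n\leq(p^2-1)(q^2-1)/24$. To treat many primes, we express the size of the $t$-core of a partition through the values of one function at the $t$-th roots of unity, and we apply the large sieve to that function. In the last section we observe that codegrees behave differently: four of them do suffice when $\fit G=1$.

We leave open the solvable clause of Moret\'o's conjecture, and we have not tried to optimize $C$ or the threshold $10^{13}$. Theorems~A and~C do not depend on the classification of finite simple groups, whereas Theorem~B does. All groups are finite, all constants implied by $O$ and $\ll$ are absolute, and our reference for character theory is \cite{Is}.

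\section{Preliminaries}

The first two remarks fix our terminology.

\begin{rem}\label{cover}
We say that $G$ \emph{covers} an integer $d$ with $k$ characters if $d$ divides a product of $k$ irreducible character degrees of $G$. Covers of $d$ and of $d'$ combine to give a cover of $dd'$. The following facts will be used freely.
\begin{enumeratei}
\item If a quotient or a normal subgroup of $G$ covers $d$ with $k$ characters, then so does $G$, by Clifford's theorem.
\item If $M\trianglelefteq G$, $\theta\in\irr M$ and $I_G(\theta)\leq K\leq G$, then $G$ covers $|G:K|$ with one character, namely any character lying over $\theta$.
\item A direct product $M$ of non-abelian simple groups $S_i$ covers $|M|$ with $\max_i\kappa(S_i)$ characters.
\end{enumeratei}
\end{rem}

\begin{rem}\label{partitions}
We refer to \cite[Chapter~2]{JK} for what follows. If $\lambda$ is a partition of $n$, the character $\chi^\lambda\in\irr{\sym n}$ has degree $n!/\prod h$, where $h$ runs over the $n$ hook lengths of $\lambda$. Its restriction to $\alt n$ is irreducible unless $\lambda$ is self-conjugate, in which case it has two constituents of the same degree.

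Let $w_t(\lambda)$ be the number of hook lengths divisible by $t$. Then
\[
c_t(\lambda)=n-t\,w_t(\lambda)
\]
is the size of the $t$-core of $\lambda$. In particular, $0\leq c_t(\lambda)\leq c_{t'}(\lambda)\leq n$ whenever $t$ divides $t'$.

If $\lambda$ has at most $\ell$ parts, then $\beta=\{\lambda_i+\ell-i\mid 1\leq i\leq\ell\}$ is a \emph{$\beta$-set} for $\lambda$. Every finite set of non-negative integers is a $\beta$-set for some partition. The hook lengths of $\lambda$ are the differences $b-a$, where $b\in\beta$, $a\notin\beta$ and $0\leq a<b$.
\end{rem}

\begin{lemma}\label{valuation}
Let $p$ be a prime, let $q>1$ be a power of $p$, and let $\lambda$ be a partition of $n\geq 5$. Then the following hold.
\begin{enumeratei}
\item $v_p(\chi^\lambda(1))=\sum_{i\geq 1}\lfloor c_{p^i}(\lambda)/p^i\rfloor$.
\item $(p-1)\,v_p(\chi^\lambda(1))\leq(1-1/q)\,c_q(\lambda)+n/q$.
\item If $\lambda^1,\ldots,\lambda^k$ are partitions of $n$ and $n!/2$ divides $\prod_j\chi^{\lambda^j}(1)$, then
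\[
\sum_{j=1}^k c_q(\lambda^j)\geq\frac{q-k}{q-1}\,n-2p(\log_2n+1).
\]
\end{enumeratei}
\end{lemma}

\begin{proof}
The hook formula gives $v_p(\chi^\lambda(1))=\sum_{i\geq1}(\lfloor n/p^i\rfloor-w_{p^i}(\lambda))$, which is (a). For (b), bound $c_{p^i}(\lambda)$ by $c_q(\lambda)$ if $p^i\leq q$, and by $n$ otherwise.

Recall that $n-(p-1)v_p(n!)$ is the sum of the digits of $n$ in base $p$. Hence $(p-1)v_p(n!/2)\geq n-p(\log_2n+1)$. Adding the inequalities (b) for the $\lambda^j$, and using $q/(q-1)\leq 2$, we obtain (c).
\end{proof}

For a partition $\lambda$ and a complex number $z\neq 1$ with $|z|=1$, define
\[
F_\lambda(z)=\frac1{z-1}+\sum_{i\geq1}\bigl(z^{\lambda_i-i}-z^{-i}\bigr).
\]
The next lemma rearranges the classical generating function for hook lengths (\cite[I.1, Examples~1 and~2]{Mac}). It can also be seen as a diagonalization of the quadratic form for $t$-cores in \cite{GKS}. What matters for us is that $F_\lambda$ does not depend on $t$.

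\begin{lemma}\label{identity}
For every partition $\lambda$ and every integer $t\geq 2$, we have
\[
c_t(\lambda)+\frac{t^2-1}{24}=\frac12\sum_{z^t=1,\;z\neq1}|F_\lambda(z)|^2.
\]
\end{lemma}

\begin{proof}
Let $b_1>\cdots>b_\ell$ be a $\beta$-set for $\lambda$. Set $P=\sum_iz^{b_i}$ and $u=1/(z-1)$, so that $z^\ell F_\lambda(z)=P+u$. Observe that $z/(z-1)=-\overline u$, and that this number has real part $1/2$. Summing over the hook lengths $h$ of $\lambda$, we get
\[
\sum_hz^h=\sum_i(z+\cdots+z^{b_i})-\sum_{i<j}z^{b_i-b_j}=-\overline u\,(P-\ell)-\sum_{i<j}z^{b_i-b_j}.
\]
Adding the complex conjugate yields
\[
\sum_h(z^h+z^{-h})=-2\,{\rm Re}(\overline uP)-\ell-(|P|^2-\ell)=|u|^2-|F_\lambda(z)|^2.
\]
Now sum over the $t$-th roots of unity $z\neq1$. The left-hand side gives $2(t\,w_t(\lambda)-|\lambda|)=-2c_t(\lambda)$, and $\sum_z|z-1|^{-2}=(t^2-1)/12$.
\end{proof}

We derive two inequalities. The first one is efficient for a few moduli.

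\begin{lemma}\label{coprime}
Let $t_1,\ldots,t_r\geq2$ be pairwise coprime integers with product $T$. Then every partition $\lambda$ of $n$ satisfies
\[
\sum_{j=1}^r\Bigl(c_{t_j}(\lambda)+\frac{t_j^2-1}{24}\Bigr)\leq n+\frac{T^2-1}{24}.
\]
\end{lemma}

\begin{proof}
The sets of non-trivial $t_j$-th roots of unity are pairwise disjoint, and they consist of $T$-th roots of unity. Apply Lemma~\ref{identity} to each $t_j$ and to $T$, recalling that $c_T(\lambda)\leq n$.
\end{proof}

For $r=2$ and $c_{t_1}(\lambda)=c_{t_2}(\lambda)=n$, this is exactly the bound of Olsson and Stanton; see \cite{F} for related inequalities with two moduli.

The second inequality allows the number of primes to be a power of $n$. It rests on the large sieve in the following form (\cite{MV}). If the real numbers $x_1,\ldots,x_R$ are at distance at least $\delta$ from each other modulo $1$, and $I$ is a set of $N$ consecutive integers, then
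\[
\sum_{r=1}^R\Bigl|\sum_{a\in I}\gamma_a\,e^{2\pi i a x_r}\Bigr|^2\leq(N+\delta^{-1})\sum_{a\in I}|\gamma_a|^2
\]
for all complex numbers $\gamma_a$.

\begin{lemma}\label{sieve}
If $\lambda$ is a partition of $n\geq 2$ and $Q\geq2$, then
\[
\sum_{p\leq Q}c_p(\lambda)\leq Q^3+12\,Q^2\sqrt n+12\,n\log_2n,
\]
where $p$ runs over primes.
\end{lemma}

\begin{proof}
Write $F_\lambda=u+g$, where $u(z)=1/(z-1)$ and $g(z)=\sum_a\gamma_az^a$. We have $\gamma_a\in\{0,1\}$ for $a\geq0$ and $\gamma_a\in\{0,-1\}$ for $a<0$. Also, $\sum_a\gamma_a=0$ and $\sum_aa\gamma_a=n$. Therefore
\[
\sum_a|\gamma_a|\,|a+\tfrac12|=n.
\]
If $d$ of the $\gamma_a$ are equal to $1$, then $d$ are equal to $-1$, and the last formula gives $d^2\leq n$. So $g$ has at most $2\sqrt n$ non-zero terms.

Let $\|\cdot\|$ be the Euclidean norm for functions on the set of roots of unity of prime order at most $Q$. The large sieve applies to this set with $\delta=Q^{-2}$. Let $g_0$ be the sum of the terms of $g$ with $|a+\frac12|\leq Q^2$. For $1\leq j\leq\log_2n$, let $g_j$ be the sum of those with $2^{j-1}Q^2<|a+\frac12|\leq2^jQ^2$. Then $g=\sum_jg_j$. If $g_j$ has $d_j$ non-zero terms, the large sieve gives
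\[
\|g_j\|^2\leq(2^{j+1}Q^2+1+Q^2)\,d_j\leq2^{j+2}Q^2d_j.
\]
Hence $\|g_0\|^2\leq8Q^2\sqrt n$. Since $\sum_{j\geq1}2^{j-1}Q^2d_j\leq n$, we also get $\sum_{j\geq1}\|g_j\|^2\leq8n$, and so $\|g-g_0\|^2\leq8n\log_2n$ by the Cauchy--Schwarz inequality. Finally, $\|u\|^2\leq Q^3/12$. By Lemma~\ref{identity},
\[
\sum_{p\leq Q}c_p(\lambda)\leq\tfrac12\|F_\lambda\|^2\leq\tfrac32\bigl(\|u\|^2+\|g_0\|^2+\|g-g_0\|^2\bigr),
\]
and the claim follows.
\end{proof}

For the upper bound in Theorem~A, we will need to turn smaller partitions into partitions of $n$.

\begin{lemma}\label{row}
Let $\mu$ be a partition with at most $\ell$ parts and $|\mu|\leq n/2$, and let $\mu^+=(n-|\mu|,\mu_1,\mu_2,\ldots)$. Then, for every prime $p$,
\[
v_p(\chi^{\mu^+}(1))\geq\frac{c_p(\mu)-\ell}{p}-1.
\]
\end{lemma}

\begin{proof}
The hook lengths of $\mu^+$ are those of $\mu$, together with those of the first row. The latter are distinct and do not exceed $n-|\mu|+\ell$. Hence $p\,w_p(\mu^+)\leq p\,w_p(\mu)+n-|\mu|+\ell$, that is, $c_p(\mu^+)\geq c_p(\mu)-\ell$. Now use Lemma~\ref{valuation}(a).
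\end{proof}

The last two lemmas of this section are needed for Theorem~B.

\begin{lemma}\label{simple}
There is a constant $C_0$ such that $\kappa(S)\leq C_0$ for every non-abelian simple group $S$ that is not an alternating group.
\end{lemma}

\begin{proof}
Finitely many groups can be ignored, so let $S$ be of Lie type. For every prime, $S$ has a character of defect zero, by results of Michler and Willems (see \cite[Corollary~2]{GO}). Hence $\kappa(S)$ is at most the number of distinct character degrees of $S$. This number is bounded in terms of the rank of $S$ (\cite[Theorem~1.7]{LS}): by Lusztig's Jordan decomposition, a degree depends only on the type of the centralizer of a semisimple element in the dual group and on a unipotent character of that centralizer.

We may thus assume that $S$ is a classical group over $\mathbb F_q$, of characteristic $p$, with $n>240$. Here $n$ is the dimension of the natural module if $S$ is linear or unitary, and the rank otherwise. Set $\epsilon=-1$ if $S$ is unitary, and $\epsilon=1$ otherwise. Write $S=X/{\bf Z}(X)$ with $X$ of simply connected type, and let $X^*$ be the dual group, so that $|X^*|=|X|$.

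Let $k$ be one of the two odd integers with $n-4\leq k\leq n-1$. By Zsigmondy's theorem, there is a prime $r$ modulo which $\epsilon q$ has order $k$; note that $r\geq2k+1>n$. Let $\zeta$ be a primitive $r$-th root of unity in characteristic $p$. In the classical matrix group isogenous to $X^*$, take an element of order $r$ whose non-trivial eigenvalues are the $\zeta^{(\epsilon q)^i}$ for $0\leq i<k$, together with their inverses in the symplectic and orthogonal cases. These eigenvalues are distinct, because $k$ is odd. Let $s$ be the corresponding element of order $r$ in $X^*$.

As $r>n$, the centralizer of $s$ in the dual algebraic group is connected, and it is a Levi subgroup. Its order in $X^*$ divides $(q^k-\epsilon)|H|$, where $H$ is a general linear or unitary group of dimension $n-k$, or a symplectic or connected orthogonal group of rank $n-k$. Since $n-k\leq4$, the $p'$-part of $|H|$ divides $(q^{24}-1)^4$.

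By \cite[Theorem~13.25]{DM}, the Lusztig series of $s$ contains an irreducible character of $X$ of degree $|X^*:{\bf C}_{X^*}(s)|_{p'}$. Its central character has order dividing $r$, and $r\nmid|{\bf Z}(X)|$, so it is a character of $S$. Let $\chi_1$ and $\chi_2$ be the characters obtained from the two values of $k$.

The two numbers $q^k-\epsilon$ have greatest common divisor $q-\epsilon$. Setting $D=(q^{24}-1)^5$, we deduce that $|X|_{p'}$ divides $D\,\chi_1(1)\chi_2(1)$. As $n>240$, the order formula for $X$ has at least ten factors divisible by $q^{24}-1$, so $D^2$ divides $|X|_{p'}$. It follows that $D$ divides $\chi_1(1)\chi_2(1)$, and therefore $|S|_{p'}$ divides $\chi_1(1)^2\chi_2(1)^2$. Adding the Steinberg character, we get $\kappa(S)\leq5$.
\end{proof}

\begin{lemma}\label{outer}
Every non-abelian simple group $S$ has a character $\theta\in\irr S$ such that $|I_{\aut S}(\theta):S|$ divides $|S|$.
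\end{lemma}

\begin{proof}
If a prime $p$ divides $|S|$, then $|\out S|_p<|S|_p$ by \cite[Lemma~3.1]{LNTT}. So it is enough to find $\theta$ such that every prime divisor of $|I_{\aut S}(\theta)|$ divides $|S|$. This is automatic unless $S$ is of Lie type.

In that case, by the structure of $\out S$ (\cite[Theorem~2.5.12]{GLS}), the elements of $\out S$ of order coprime to $|S|$ form a central subgroup. It is the image of a cyclic group $A$ of field automorphisms, with $(|A|,|S|)=1$. A group acting faithfully and coprimely on $S$ has a regular orbit on $\irr S$ (\cite[Proposition~2.6]{MT}), and any $\theta$ in a regular orbit of $A$ is as required.
\end{proof}

\section{Proofs of Theorems A and C}

Theorem~C follows quickly from Lemma~\ref{coprime}.

\begin{proof}[Proof of Theorem C]
For each $p\in\pi$ choose a power $q_p>1$ of $p$, in such a way that $\sum_p1/q_p\leq\varepsilon/2$, and set $T=\prod_pq_p$. By Lemma~\ref{valuation}(b) and Lemma~\ref{coprime},
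\[
\sum_{p\in\pi}(p-1)\,v_p(\chi(1))\leq n+\frac{T^2}{24}+\frac{\varepsilon n}2
\]
for every $\chi\in\irr{\sym n}$. The result follows, because $T$ does not depend on $n$ and $(p-1)v_p(n!)/n$ tends to $1$ for each $p\in\pi$.
\end{proof}

We now recall Theorem~A and prove it.

\begin{ThmA}
There are constants $c,C>0$ such that, for every $n\geq 5$,
\[
c\,\frac{n^{1/4}}{(\log n)^{3/2}}\;\leq\;\kappa(\alt n)\;\leq\; C\,\frac{n^{1/4}}{(\log n)^{1/2}}.
\]
Moreover, $\kappa(\alt n)>4$ for every $n\geq 10^{13}$.
\end{ThmA}

\begin{proof}
If $\kappa(\alt n)\leq k$, then by Remark~\ref{cover}(a) there are partitions $\lambda^1,\ldots,\lambda^k$ of $n$ such that $n!/2$ divides $\prod_j\chi^{\lambda^j}(1)$.

Suppose first that this holds with $k=4$. Consider the pairwise coprime prime powers $q\in\{7,9,11,13,16,17\}$. Their product is $T=2450448$, the underlying primes have sum $53$, and
\[
\sum_q\frac{q-4}{q-1}=\frac12+\frac58+\frac7{10}+\frac34+\frac45+\frac{13}{16}=4+\frac3{16}.
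\]
By Lemma~\ref{valuation}(c) and Lemma~\ref{coprime},
\[
\Bigl(4+\frac3{16}\Bigr)n-106(\log_2n+1)\leq\sum_{j=1}^4\sum_qc_q(\lambda^j)\leq4n+\frac{T^2}6.
\]
Since $T^2/6<1.01\cdot10^{12}$, this is impossible for $n\geq10^{13}$, and the last assertion is proved.

For the two bounds we may assume that $n$ is large. Set
\[
Q=n^{1/4}(\log n)^{1/2}.
\]

\smallskip
\emph{The lower bound.} Take $k=\kappa(\alt n)$; we may assume $k\leq Q/8$. For every prime $p$ with $Q/2<p\leq Q$, Lemma~\ref{valuation}(c) with $q=p$ gives
\[
\sum_{j=1}^kc_p(\lambda^j)\geq\frac{3n}4-2Q(\log_2n+1)\geq\frac n2.
\]
The number of these primes is $\gg Q/\log n$. On the other hand, Lemma~\ref{sieve} gives $\sum_{p\leq Q}c_p(\lambda^j)\ll n\log n$ for each $j$. Hence $nQ/\log n\ll kn\log n$, that is, $k\gg n^{1/4}(\log n)^{-3/2}$.

\smallskip
\emph{The upper bound.} We give three constructions of characters of $\sym n$, and we use throughout that $v_p(n!)\leq2n/p$.

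First, a partition of $n$ with at most $\lceil\sqrt n\,\rceil$ rows and columns has no hook length larger than $3\sqrt n$. So one character covers $(n!)_p$ for all the primes $p>3\sqrt n$ together.

Second, let $p\leq3\sqrt n$ be any prime, and let $a$ be the largest integer with $(p-1)a(a+1)\leq n$; thus $1\leq a\leq\sqrt n$. Consider
\[
\mu=\bigl((p-1)a,\;(p-1)(a-1),\;\ldots,\;p-1\bigr).
\]
This partition has the $\beta$-set $\{p-1,2p-1,\ldots,ap-1\}$, so $c_p(\mu)=|\mu|$. The choice of $a$ gives $n/6\leq|\mu|\leq n/2$. By Lemma~\ref{row},
\[
v_p(\chi^{\mu^+}(1))\geq\frac{n/6-4\sqrt n}p\geq\frac n{7p}.
\]
Hence $14$ copies of $\chi^{\mu^+}$ cover $(n!)_p$. Note that $\mu^+$ is not self-conjugate.

Third, we deal with most of the primes $p$ such that $Q<p\leq3\sqrt n$ at the same time. Set $L=\lfloor\sqrt n\rfloor$, choose a subset of $\{0,\ldots,L-1\}$ uniformly at random, and let $\mu$ be the partition having it as a $\beta$-set. Then $\mu$ has at most $L$ parts, and $|\mu|\leq L^2/4\leq n/2$. The expected number of hooks of length $h$ is $(L-h)_+/4$, where $x_+=\max\{x,0\}$. Therefore
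\[
\mathbb E\,c_p(\mu)=\frac14\sum_{j\geq1}\;\sum_{h=(j-1)p+1}^{jp}\bigl((L-h)_+-(L-jp)_+\bigr).
\]
All the terms are non-negative. If $p\leq L$, each of the $\lfloor L/p\rfloor\geq L/(2p)$ values $j\leq L/p$ contributes $p(p-1)/2$ to the double sum, and so $\mathbb E\,c_p(\mu)\geq L(p-1)/16$. If $p>L$, then $\mathbb E\,c_p(\mu)=L(L-1)/8$. In both cases $\mathbb E\,c_p(\mu)\geq pL/32$, and Lemma~\ref{row} yields
\[
\mathbb E\,v_p(\chi^{\mu^+}(1))\geq\frac L{32}-\frac LQ-1\geq\frac{\sqrt n}{40}.
\]
Thus $Y_p=v_p(\chi^{\mu^+}(1))/v_p(n!)$ takes values in $[0,1]$, and $\mathbb E\,Y_p\geq p/(80\sqrt n)$.

Make $N=\lceil160\sqrt n/Q\rceil$ independent choices of $\mu$. The resulting characters fail to cover $(n!)_p$ exactly when the $N$ values of $Y_p$ have sum less than $1$. By Markov's inequality, and since $e^{-y}\leq1-y/2$ on $[0,1]$, this has probability at most
\[
e\,\bigl(\mathbb E\,e^{-Y_p}\bigr)^N\leq\exp\bigl(1-\tfrac12N\,\mathbb E\,Y_p\bigr)\leq\exp(1-p/Q).
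\]
For $j\geq1$ there are $O(jQ/\log Q)$ primes between $jQ$ and $(j+1)Q$. So the expected number of primes in our range that are not covered is
\[
\ll\frac Q{\log Q}\sum_{j\geq1}je^{-j}\ll\frac Q{\log Q}.
\]
Fix a choice for which the number of such primes is at most its expectation.

We cover these primes, and all the primes $p\leq Q$, one at a time by the second construction. Altogether, $n!$ is covered with
\[
1+N+O(Q/\log Q)\ll n^{1/4}(\log n)^{-1/2}
\]
characters. Finally, replace each character by an irreducible constituent of its restriction to $\alt n$. The odd parts of the degrees do not change, and the characters used for the prime $2$ remain irreducible. This completes the proof.
\end{proof}

\section{Proof of Theorem B}

A colouring of a set is \emph{distinguishing} for a permutation group if only the identity preserves it. By results of \'A. Seress and S. Dolfi (\cite{Se,Do}), a primitive group of degree $b$ that does not contain $\alt b$ has a distinguishing colouring with at most four colours. The method of building colourings along a chain of block systems also comes from these papers; see \cite{DHM} as well. Here it has to be arranged so that it yields divisibility.

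Write $f(x)=x^{1/4}(\log x)^{-1/2}$. By Theorem~A, we have $\kappa(\alt b)\ll f(x)$ whenever $5\leq b\leq x$.

\begin{ThmB}
There is a constant $C$ with the following property. If $m\geq 5$ is an integer and the finite group $G$ has no composition factor $\alt n$ with $n>m$, then $\kappa(G)\leq C\,m^{1/4}/(\log m)^{1/2}$.
\end{ThmB}

\begin{proof}
Let $R$ be the solvable radical of $G$, so that $\fit R=\fit G$. By \cite[Theorem~A]{MW}, $R$ covers $|R:\fit R|$ with at most $19$ characters. Hence $\kappa(G)\leq19+\kappa(G/R)$, and we may assume $R=1$.

The socle $M$ of $G$ is now a direct product of non-abelian simple groups, and ${\bf C}_G(M)=1$. Let $\Omega$ be the set of simple factors of $M$, and let $B$ be the kernel of the action of $G$ on $\Omega$. By Remark~\ref{cover}(c), Lemma~\ref{simple} and Theorem~A, we have $\kappa(M)\ll f(m)$.

\smallskip
\emph{Step 1: $G$ covers $|B|$ with $1+2\kappa(M)$ characters.}

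For each $S\in\Omega$ choose $\theta_S$ as in Lemma~\ref{outer}. Let $\theta\in\irr M$ be the product of the $\theta_S$, and set $I=I_B(\theta)$. Since $B$ embeds in $\prod_S\aut S$, the index $|I:M|$ divides $|M|$. So $|B|$ divides $|B:I|\,|M|^2$, and Remark~\ref{cover} gives the claim.

\smallskip
We next define a normal series above $B$. For each orbit $\mathcal O$ of $G$ on $\Omega$, fix an unrefinable chain $\mathcal O^0,\ldots,\mathcal O^h$ of $G$-invariant partitions of $\mathcal O$, going from the partition into singletons to $\{\mathcal O\}$. The \emph{children} of a block $\Sigma\in\mathcal O^j$, for $j\geq1$, are the blocks of $\mathcal O^{j-1}$ contained in it. The stabilizer $G_\Sigma$ permutes them primitively.

Call $\Sigma$ \emph{large} if it has $b\geq5$ children and $G_\Sigma$ induces at least $\alt b$ on them. If $\Sigma$ is not large, the group induced on its children has a distinguishing colouring with at most four colours. For large blocks we have the following.
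\begin{itemize}
\item[$(*)$] If $\Sigma$ is large with $b$ children, and $N\trianglelefteq G$ stabilizes $\Sigma$, then either $N$ fixes every child, or $N$ induces at least $\alt b$ on the children and $b\leq m$.
\end{itemize}
Indeed, $N$ induces a normal subgroup of $\alt b$ or $\sym b$. If this is non-trivial, then $\alt b$ is a composition factor of $N$, and hence of $G$.

Set $s=\lceil\log_2m\rceil$. For $0\leq i\leq s$, let $\Pi_i$ be the partition of $\Omega$ which, on each orbit, is the last member of the chain whose blocks have size at most $2^i$. Define $\Pi_{s+1}$ from $\Pi_s$ by moving one step further in every chain that has not ended. Block sizes at least double along a chain, so each chain advances by at most one step from $\Pi_i$ to $\Pi_{i+1}$. Denoting by $K_i$ the kernel of the action of $G$ on $\Pi_i$, we get a normal series
\[
B=K_0\leq K_1\leq\cdots\leq K_{s+1}\leq G.
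\]

\smallskip
\emph{Step 2: for $0\leq i\leq s$, $G$ covers the odd part of $|K_{i+1}:K_i|$ with $O(f(2^{i+1}))$ characters.}

Call a block of $\Pi_{i+1}$ \emph{new} if it is not in $\Pi_i$. Then $K_{i+1}/K_i$ acts faithfully on the set of children of new blocks. Let $L$ consist of the elements of $K_{i+1}$ fixing every child of every new block that is not large. Let $A$ consist of the elements of $L$ acting evenly on the children of each large new block. Both subgroups are normal in $G$, we have $K_i\leq A\leq L$, and $|L:A|$ is a power of $2$.

For each new block that is not large, fix a distinguishing colouring of its children with colours in $\{1,2,3,4\}$. A non-abelian simple group has at least four character degrees (\cite[Theorem~12.15]{Is}). In each child of colour $j$, select one simple factor and give it an irreducible character of the $j$-th smallest degree. Give the principal character to all the remaining factors of $M$, and let $\theta\in\irr M$ be the product.

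The factors in one orbit are isomorphic, so the colour of a child is determined by the degree of the part of $\theta$ supported on it. An element of $K_{i+1}$ fixing $\theta$ thus preserves all the colourings, and it lies in $L$. By Remark~\ref{cover}, one character covers $|K_{i+1}:L|$.

By $(*)$, the group $A/K_i$ is trivial or a subdirect product of groups $\alt b$ with $5\leq b\leq m$. Hence it is a direct product of such groups. In every case $b\leq2^{i+1}$: for $i<s$ this follows from the definition of $\Pi_{i+1}$, and for $i=s$ from $m\leq2^s$. As $A/K_i$ is normal in $G/K_i$, the index $|A:K_i|$ is covered with $O(f(2^{i+1}))$ characters, and Step~2 follows.

\smallskip
\emph{Step 3: $G$ covers $|G:K_{s+1}|$ with one character.}

Fix an orbit $\mathcal O$, and let $\mathcal O^e$ be the part of $\Pi_{s+1}$ on it. We claim that $\mathcal O$ has a subset whose stabilizer in $G$ fixes every block of $\mathcal O^e$. This is trivial if $e=h$. So assume $e<h$; then the blocks of $\mathcal O^e$ have size larger than $2^s\geq m$.

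Let $N_j$ be the kernel of the action of $G$ on $\mathcal O^j$. A \emph{pair of level $j$} is a pair $(\Sigma,\Delta)$ with $\Sigma\in\mathcal O^j$ and $\Delta\subseteq\Sigma$, and its \emph{type} is its $G$-orbit. We declare all the pairs of level $e$ to be \emph{good}. A pair $(\Sigma,\Delta)$ of level $j>e$ is good if the following two conditions hold:
\begin{itemize}
\item $(\Sigma',\Delta\cap\Sigma')$ is good for every child $\Sigma'$ of $\Sigma$;
\item colouring each child $\Sigma'$ by the type of $(\Sigma',\Delta\cap\Sigma')$ is distinguishing for the group that $N_j$ induces on the children.
\end{itemize}
Being good depends only on the type.

We show by induction that there are at least $m+1$ good types at each level $j\geq e$. For $j=e$, it is enough to vary $|\Delta|$. Let $j>e$ and $\Sigma\in\mathcal O^j$. By $(*)$ and the sentence preceding it, the group induced by $N_j$ on the children of $\Sigma$ has a distinguishing colouring with exactly $c$ colours, for some $1\leq c\leq m$. Since $G$ is transitive on $\mathcal O^{j-1}$, every type of level $j-1$ occurs on every child. So any set of $c$ good types of level $j-1$ can be used as the set of colours, and it produces a good pair $(\Sigma,\Delta)$. Different sets produce pairs of different types, and $\binom{m+1}c\geq m+1$. The induction is complete.

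In particular, there is a good pair $(\mathcal O,\Delta_{\mathcal O})$ of level $h$. Suppose that $g\in G=N_h$ stabilizes $\Delta_{\mathcal O}$. If $g\in N_j$ with $j>e$, then $g$ fixes the good pair $(\Sigma,\Delta_{\mathcal O}\cap\Sigma)$ for every $\Sigma\in\mathcal O^j$. It therefore preserves the colouring of the children of each $\Sigma$, and so $g\in N_{j-1}$. We conclude that $g\in N_e$, which proves the claim.

Let $\Delta$ be the union of the subsets obtained for the various orbits. Choose $\theta\in\irr M$ that is non-principal exactly on the factors in $\Delta$. Then $I_G(\theta)$ stabilizes $\Delta$, so $I_G(\theta)\leq K_{s+1}$, and Step~3 follows from Remark~\ref{cover}(b).

\smallskip
It remains to cover the $2$-part of $|K_{s+1}:B|$. This divides $|\Omega|!$, hence $2^{|\Omega|}$, and hence $|M|$. So $\kappa(M)$ further characters suffice. Collecting all the contributions,
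\[
\kappa(G)\leq2+3\kappa(M)+O\Bigl(\sum_{i=0}^sf(2^{i+1})\Bigr).
\]
The terms of the sum eventually grow geometrically, so the sum is $O(f(2^{s+1}))$. As $2^{s+1}<4m$, we obtain $\kappa(G)\ll f(m)$, as desired.
\end{proof}

\section{A remark on codegrees}

We close by returning to the groups studied in \cite{APS}. For them, the statement that fails for degrees by Theorem~A is true for codegrees.

\begin{rem}
\emph{If $\fit G=1$, then $|G|$ divides a product of four codegrees of irreducible characters of $G$.}

Each non-abelian simple group $S$ has non-principal irreducible characters $\alpha_S$ and $\beta_S$, both extending to $\aut S$, such that no prime $p\geq5$ divides both degrees. If $S$ is of Lie type in characteristic $2$ or $3$, take the Steinberg character twice. Otherwise, take the two characters of coprime degrees given at the beginning of the proof of \cite[Lemma~1.2]{APS}.

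Let $M$ be the socle of $G$, and make the same choice for isomorphic simple factors of $M$. Apply \cite[Lemma~1.5]{APS} to $G/{\bf C}_G(N)$ for each minimal normal subgroup $N$ of $G$, and multiply the extensions so obtained. This shows that $\prod_S\alpha_S$ and $\prod_S\beta_S$ extend to characters $\chi_1,\chi_2\in\irr G$. They are faithful, because their kernels intersect $M$ trivially. For $p\geq5$ we have $v_p(\chi_1(1)\chi_2(1))\leq v_p(|M|)$, and so $|G|_p$ divides
\[
\cod(\chi_1)\,\cod(\chi_2)=\frac{|G|^2}{\chi_1(1)\chi_2(1)}.
\]
Finally, for every prime $p$, a group with trivial solvable radical has a faithful irreducible character of $p'$-degree (see \cite[Section~7]{Mo}). The codegree of such a character is a multiple of $|G|_p$. Taking one for $p=2$ and one for $p=3$ completes the argument.
\end{rem}

\end{document}
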